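\documentclass[a4paper,11pt,leqno]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheoremstyle{para}{9pt}{9pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\BPS}{\mathcal{BPS}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathcal{H}}
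\newcommand{\GIT}{/\!\!/}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vdim}{vdim}

\title{\textbf{Cohomological integrality via ranks of stabilizers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the cohomological integrality theorem of Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu, which expresses the cohomology of a smooth symmetric stack through the intersection cohomology of good moduli spaces. Given the decomposition theorem, it follows from two facts about the stalk at a closed point:
\begin{enumerate}[(1)]
\item Hall induction from a maximal torus of the stabilizer multiplies the appropriate Weyl semi-invariants by a square root $\delta$ of an Euler class, and
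\item a class that vanishes wherever the stabilizer has smaller rank is divisible by $\delta$.
\end{enumerate}
The argument uses no orthogonal structure, no vanishing cycles and no induction on the stabilizer, and the identification of the BPS sheaf with the intersection complex comes out as a corollary. We then deduce the theorem for $(-1)$-shifted and $0$-shifted symplectic stacks.
\end{abstract}

\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$, and coefficients are rational.

\subsection{Motivations}

\begin{para}
Let $\cU$ be a smooth stack with a good moduli space $p\colon\cU\to U$. The complex $p_*\Q_\cU$ is a direct sum of shifted simple perverse sheaves, usually infinitely many. When the tangent spaces of $\cU$ are self-dual, the \emph{cohomological integrality theorem} lists these summands. It computes, for instance, the intersection cohomology of moduli spaces of semistable principal bundles on a curve, and its shifted symplectic versions underlie the theory of BPS invariants.
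\end{para}

\begin{para}[Historical background]
For symmetric quivers, integrality was conjectured by Kontsevich and Soibelman \cite{KS} and proved by Efimov \cite{Ef}. Meinhardt and Reineke \cite{MR} related it to intersection cohomology, and Davison and Meinhardt \cite{DM} proved it at the level of sheaves. Hennecart \cite{He1,He2} obtained a decomposition for affine quotients by reductive groups, without identifying the summands. The theorem for general stacks is due to Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u{a}durariu \cite{BDIKP} under an orthogonality hypothesis, which Hennecart and Kinjo \cite{HK} later removed. Our purpose is to give a simpler proof of this theorem, in the generality of \cite{HK}.
\end{para}

\subsection{Main results}

\begin{para}[Assumptions]\label{assumptions}
The summands are indexed by \emph{faces} $(F,\alpha)$ of a stack $\cX$. These correspond to connected components $\cX_\alpha$ of $\mathrm{Map}(\B T_F,\cX)$, where $T_F$ is a torus with space of rational cocharacters $F$; the terminology is recalled in \S\ref{sec-faces}. We impose the following conditions.
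\begin{enumerate}[(i)]
\item The diagonal of $\cX$ is affine, and there is a good moduli space $p\colon\cX\to X$.
\item The connected components of $\cX$ and the morphisms $\cX_\alpha\to\cX$ are quasi-compact.
\item $\cX$ is \emph{almost symmetric}: the tangent space at every closed point $x$ is self-dual as a representation of the neutral component $G_x^\circ$ of the stabilizer.
\item Every special face has a global equivariant parameter.
\end{enumerate}
These are the conditions of \cite[\S1.2.5]{BDIKP}, except that the self-duality in (iii) need not come from a symmetric form. Each $\cX_\alpha$ has a good moduli space $p_\alpha\colon\cX_\alpha\to X_\alpha$, with a finite morphism $g_\alpha\colon X_\alpha\to X$.
\end{para}

\begin{theorem}[Theorem \ref{thm-smooth} + Corollary \ref{cor-bps}]\label{thm-A}
Let $\cU$ be a smooth stack satisfying \textup{(i)--(iv)}. For any choice of chambers and global equivariant parameters, cohomological Hall induction gives an isomorphism of monodromic mixed Hodge complexes
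\begin{equation}\label{eq-A}
\bigoplus_{(F,\alpha)\ \mathrm{special}}
\bigl(g_{\alpha,*}\IC^\circ_{U_\alpha}\otimes\HH^*(\B T_F)_\vir\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}
\xrightarrow{\ \sim\ }p_*\IC_\cU .
\end{equation}
Here $\IC^\circ_{U_\alpha}$ is $\IC_{U_\alpha}$ if $\cU_\alpha/\B T_F\to U_\alpha$ is quasi-finite over a dense open subset, and is zero otherwise. Moreover, $\IC^\circ_{U_\alpha}$ is the BPS sheaf $\pH^0(\LL^{-\dim F/2}\otimes p_{\alpha,*}\IC_{\cU_\alpha})$.
\end{theorem}

This contains the main theorem \cite[Theorem 1.2.7]{BDIKP}. Its two symplectic companions \cite[\S\S9.3--9.4]{BDIKP} follow from it. The BPS sheaves in the next statement are defined in \S\ref{sec-symp}.

\begin{theorem}[\S\ref{sec-minus-one} + \S\ref{sec-zero}]\label{thm-B}
Let $\cX$ be an oriented $(-1)$-shifted symplectic stack and $\cY$ a $0$-shifted symplectic stack, both satisfying \textup{(i)--(iv)}. For any choice of chambers and global equivariant parameters, cohomological Hall induction gives isomorphisms
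\begin{align}
\bigoplus_{(F,\alpha)\ \mathrm{special}}
\bigl(g_{\alpha,*}\BPS^\alpha_X\otimes\HH^*(\B T_F)_\vir\bigr)^{\Aut(\alpha)}
&\xrightarrow{\ \sim\ }p_*\varphi_\cX, \label{eq-B}\\
\bigoplus_{(F,\alpha)\ \mathrm{special}}
\bigl(g_{\alpha,*}\BPS_{Y_\alpha}\otimes\HH^*(\B T_F)\otimes\sgn_\alpha\bigr)^{\Aut(\alpha)}
&\xrightarrow{\ \sim\ }\LL^{\vdim\cY/2}\otimes p_*\mathbb{D}\Q_\cY. \label{eq-C}
\end{align}
\end{theorem}

\begin{para}[Idea of the proof]
Let $x\in\cU$ be a closed point, and let $T$ be a maximal torus of $G_x$ with Weyl group $W$. The stalk of $p_*\Q_\cU$ at $x$ is $S^W$, where $S=\HH^*(\B T)$. Many terms of \eqref{eq-A} contribute to this stalk, but we only compute the one given by $T$ itself. It maps isomorphically onto $(S\delta)^W$, where $\delta$ is the Euler class of the negative half of the tangent complex (Lemma \ref{lem-stalk}). Every term is of this kind at a general point of its support, so \eqref{eq-A} is a split injection.

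If there were a non-zero complement, we could choose $x$ with $\dim T$ minimal among the points where the complement has non-zero stalk. Its local sections would then vanish wherever the stabilizer has smaller rank. Such classes lie in $(S\delta)^W$ (Proposition \ref{prop-div}), which is already in the image.
\end{para}

\begin{para}[Relation to other works]
The proof in \cite{BDIKP} first shows that $p$ is small and that Hall induction is supercommutative. It then reduces to connected groups and argues by induction on the dimension of the stabilizer. The inductive step applies the vanishing cycle functor of an invariant quadratic form and compares orientations of critical loci, to pass from $V/G$ to $\B G$ and then to $\mathfrak{g}/G$. The proof in \cite{HK} combines the smallness theorem and the vanishing cycle functoriality of \cite{BDIKP} with the algebraic BPS cohomology of \cite{He1} and a bound on its degrees. Our proof of Theorem \ref{thm-A} needs none of these steps.

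The individual tools are classical. The purity of $p_*\Q_\cU$ is due to Kinjo \cite{Ki2} and Hennecart \cite{He2}; we include a short proof. The localization formula in Lemma \ref{lem-stalk} is the shuffle formula of \cite{KS}, also used in \cite{He1,BDIKP}. Treating a direct image one support at a time goes back to \cite{BM,dCM}, and restriction to subtori of codimension one to \cite{CS}. The dimension count in Proposition \ref{prop-div} is a rank one case of the nullcone estimates in \cite{MR} and \cite[\S7.2]{BDIKP}. What is new, as far as we know, is that Lemma \ref{lem-stalk} and Proposition \ref{prop-div} suffice.

The passage to symplectic stacks in \S\ref{sec-symp} follows \cite[\S6.1, \S\S9.3--9.4]{BDIKP}, apart from dispensing with supercommutativity. We include the arguments, so that no result of \cite{BDIKP,He1,He2,HK} is assumed.
\end{para}

\subsection*{Notations and conventions}

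\begin{itemize}
\item Stacks are $1$-Artin and locally of finite presentation. We identify the closed points of a stack with the $\mathbb{C}$-points of its good moduli space. Reductive groups may be disconnected.
\item We use mixed Hodge modules \cite{Sa}, extended to stacks in \cite{Tu}. By the \emph{decomposition theorem} we mean that a pure complex is a direct sum of shifts of pure Hodge modules, which are semisimple and have semisimple underlying perverse sheaves.
\item $\LL=\Q(-1)[-2]$, and $\LL^{1/2}$ is its monodromic square root. The complex $\IC_Z$ is perverse of weight zero, so $\IC_\cU=\LL^{-\dim\cU/2}\otimes\Q_\cU$. We put $\HH^*(\B T_F)_\vir=\LL^{\dim F/2}\otimes\HH^*(\B T_F)$.
\item Sums over faces are taken over isomorphism classes.
\end{itemize}

\section{The component lattice}

In this section, $\cX$ is a derived stack satisfying (i) and (ii). We fix notation, following \cite{HL,BHIK}, and single out the faces that contribute to \eqref{eq-A}.

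\subsection{Faces}\label{sec-faces}

\begin{para}[Faces]
For a finite-dimensional $\Q$-vector space $F$, let $T_F$ be a torus whose cocharacters form a lattice in $F$. We allow ourselves to shrink this lattice, which does not affect $\HH^*(\B T_F)=\Sym(F^\vee)$. A \emph{face} $(F,\alpha)$ is a connected component $\cX_\alpha$ of $\mathrm{Map}(\B T_F,\cX)$. Its points are pairs consisting of a point $z\in\cX$ and a homomorphism $\lambda\colon T_F\to G_z$. A morphism $(F,\alpha)\to(F',\alpha')$ is a linear map $F\to F'$, restriction along which sends $\cX_{\alpha'}$ to $\cX_\alpha$.

The face is \emph{non-degenerate} if $\lambda$ has finite kernel at one, or equivalently every, point of $\cX_\alpha$. It is \emph{special} if, in addition, it has no morphism to a non-degenerate face $\alpha'$ of larger dimension inducing $\cX_{\alpha'}\cong\cX_\alpha$. In the notation $\cX_\alpha/\B T_F$, the torus is chosen so that $\lambda$ is injective.
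\end{para}

\begin{para}[Chambers and parameters]
The pullback of the tangent complex $\mathbb{T}_\cX$ to $\cX_\alpha$ is graded by $F^\vee$. Let $m_\chi$ be the rank of its piece of weight $\chi$. The non-zero weights that occur cut $F$ into \emph{chambers}. A chamber $\sigma$ determines a stack of filtered points and a correspondence
\begin{equation}\label{eq-corr}
\cX_\alpha\xleftarrow{\ \mathrm{gr}\ }\cX_\sigma^+\xrightarrow{\ \mathrm{ev}\ }\cX .
\end{equation}

A \emph{global equivariant parameter}, or \emph{parameter} for short, is a family of line bundles on $\cX_\alpha$ whose weights form a basis of $F^\vee$. Their Chern classes define a ring homomorphism $\ell\colon\Sym(F^\vee)\to\HH^*(\cX_\alpha)$, which becomes the identity on restriction to $\B T_F$ at any point.
\end{para}

\begin{para}[The Euler class]\label{para-delta}
Suppose that $m_\chi=m_{-\chi}$ for all $\chi$. For a chamber $\sigma$, consider the rational function on $F$ given by
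\[
\delta_\sigma=\prod_{\chi|_\sigma<0}\chi^{m_\chi}.
\]
Let $d(\sigma,\sigma')$ be the sum of the $m_\chi$ over those $\chi$ that are negative on $\sigma$ and positive on $\sigma'$. Then $\delta_{\sigma'}=(-1)^{d(\sigma,\sigma')}\delta_\sigma$, and $a\cdot\delta_\sigma=\delta_{a\sigma}$ for $a\in\Aut(\alpha)$. Hence the line $\Q\delta_\sigma$ is independent of $\sigma$, and $\Aut(\alpha)$ acts on it by $a\mapsto(-1)^{d(\sigma,a\sigma)}$. This character is by definition the \emph{cotangent sign representation} $\sgn_\alpha$. We put
\[
R_\alpha=\Sym(F^\vee)\cdot\delta_\sigma .
\]
\end{para}

\subsection{Local structure}

\begin{para}[Notation at a closed point]\label{para-point}
When a closed point $x$ is under discussion, $G$ denotes its stabilizer, which is reductive, and $V$ its tangent space. We choose a maximal torus $T\subset G$ with space of rational cocharacters $F_x$, and put
\[
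W=\mathrm{N}_G(T)/\mathrm{Z}_G(T),\qquad S=\Sym(F_x^\vee),\qquad\text{so that}\quad\HH^*(\B G)=S^W .
\]
The \emph{rank} of $x$ is $\dim T$. The map $\B T\to\cX$ defines a non-degenerate face $(F_x,\tau_x)$.
\end{para}

\begin{para}
We use the following standard results. For derived stacks, (L1) and (L3) are applied to the classical truncation.
\begin{enumerate}[(L1)]
\item \cite[Theorems 1.2 and 4.12, Proposition 4.13]{AHR} At every closed point $x$ there is a \emph{chart}: an affine $G$-scheme $Y$ with a fixed point over $x$, and a morphism $Y/G\to\cX$ which is the base change of an \'etale morphism $Y\GIT G\to X$. If $\cX$ is smooth, $Y/G$ can be taken to be also a chart of $V/G$ at $0$.
\item \cite[Corollary 1.3.17, Theorem 1.4.8]{HL}, \cite[\S5]{BHIK} Graded and filtered points commute with \'etale base change on $X$. For $Y/G$, the diagrams \eqref{eq-corr} are the connected components of
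\[
Y^\lambda/L_\lambda\longleftarrow Y^{\sigma,+}/P_\sigma\longrightarrow Y/G ,
\]
where $\lambda\colon T_F\to G$ runs over conjugacy classes. Here $Y^\lambda$ and $L_\lambda$ are the fixed loci in $Y$ and $G$, and $Y^{\sigma,+}$ and $P_\sigma$ are the attracting loci.
\item \cite[Th\'eor\`eme, Corollaire 1]{Lu} The map $Y^\lambda\GIT L_\lambda\to Y\GIT G$ is finite. A point of $Y^\lambda$ has closed $L_\lambda$-orbit if and only if it has closed $G$-orbit.
\item \cite[Theorem 6.2.3]{BHIK} Each connected component of $\cX$ has finitely many special faces.
\end{enumerate}
\end{para}

\begin{para}[Consequences]
By (L1), the points of rank at most $n$ form an open subset of $X$. By (L2), $\mathrm{ev}$ is proper and representable, and $\cX_\alpha$ and $\cX_\sigma^+$ are smooth if $\cX$ is. The morphism $\cX_\alpha\to\cX$ is affine, so $\cX_\alpha$ satisfies (i). By (L3), $g_\alpha$ is finite, and the closed points of $\cX_\alpha$ over $x$ are those of the form $(x,\lambda)$. Conjugating $\lambda$ into $T$ gives
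\begin{equation}\label{eq-fibre}
g_\alpha^{-1}(x)=W\backslash\Hom(\alpha,\tau_x),
\end{equation}
and the point $[\lambda]$ has stabilizer $L_\lambda\supset T$. If $\alpha$ is non-degenerate, every $\lambda\colon F\to F_x$ in this finite set is injective, so $\Aut(\alpha)$ is finite.

If $\cX$ is smooth, evaluation at $(x,\lambda)$ gives $m_\chi=\dim V_\chi-\dim\mathfrak{g}_\chi$. Thus (iii) implies the symmetry assumed in \S\ref{para-delta}.
\end{para}

\begin{para}[Relevant faces]\label{para-relevant}
Let $\cU$ be smooth, and let $\alpha$ be a non-degenerate face of dimension $n$. For $[\lambda]\in U_\alpha$ lying over $x$, we have
\[
x\text{ has rank}\le n\iff\lambda\colon\alpha\to\tau_x\text{ is an isomorphism}\iff\dim L_\lambda=n,
\]
because $\lambda$ is injective and $\mathrm{Z}_G(T)^\circ=T$. These conditions define an open subset $U_\alpha^\circ$ of the irreducible space $U_\alpha$. We call $\alpha$ \emph{relevant} if $U_\alpha^\circ\neq\varnothing$, that is, if $\alpha\cong\tau_x$ for some $x$. A relevant face is special, since $\cU_\alpha$ then has a stabilizer of dimension $n$.

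Over $U_\alpha^\circ$, the stack $\cU_\alpha$ is locally $V^T/\mathrm{Z}_G(T)$, where the action factors through the finite group $\mathrm{Z}_G(T)/T$. Hence $U_\alpha^\circ$ has finite quotient singularities and dimension $\dim\cU_\alpha+n$. It is also exactly the locus over which $\cU_\alpha/\B T_F\to U_\alpha$ is quasi-finite. Therefore $\IC^\circ_{U_\alpha}\ne0$ if and only if $\alpha$ is relevant.
\end{para}

\begin{para}[Example]\label{para-example}
Let $V$ be a representation of a reductive group $G$ which is self-dual under $G^\circ$. Then $V/G$, and any chart $Y/G$ of it at $0$, satisfies (i)--(iv). Indeed, (i) is clear and (ii) follows from (L2). For (iii), the tangent space at a closed point $y$ has class $[V]-[\mathfrak{g}]+[\mathfrak{g}_y]$. For (iv), the torus $\lambda(T_F)$ is central in $L_\lambda$, so each of its characters is the only weight of some representation of $L_\lambda$. Determinants of such representations provide a parameter.
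\end{para}

\section{Cohomological Hall induction}

In this section and the next, $\cU$ is a smooth stack satisfying (i)--(iv). We may and do assume that it is connected. We put $K=p_*\Q_\cU$ and $K_\alpha=p_{\alpha,*}\Q_{\cU_\alpha}$.

\subsection{The integrality map}

\begin{lemma}\label{lem-pure}
The stalk of $K$ at $x$ has cohomology $S^W$. The complexes $K$ and $K_\alpha$ are pure of weight zero.
\end{lemma}

\begin{proof}
To compute the stalk, we may take $\cU=V/G$ and $x=0$. Let $f_i$ be homogeneous generators of $\mathbb{C}[V]^G$ of positive degree. The sets $\{|f_i|<\epsilon\}$ form a basis of neighbourhoods of $0$ in $V\GIT G$. Their preimages $\Omega\subset V$ are star-shaped, so $\HH_G^*(\Omega)=\HH^*(\B G)=S^W$.

This Hodge structure is pure, so $K$ has weights $\le0$ by the pointwise criterion \cite[\S4.6]{Sa}. It has weights $\ge0$ because $\cU$ is smooth and $p_*$ does not lower weights \cite{Tu}. Only smoothness and (i) were used, so the same applies to $\cU_\alpha$.
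\end{proof}

\begin{para}[The source]
Let $\alpha$ be relevant, and put $I_\alpha=\LL^{\dim U_\alpha/2}\otimes\IC_{U_\alpha}$. By \S\ref{para-relevant}, it restricts to the constant sheaf $\Q$ on $U_\alpha^\circ$. The cohomology sheaf $\mathcal{H}^0(K_\alpha)$ is also $\Q$. The decomposition theorem therefore gives a split injection
\[
\iota_\alpha\colon I_\alpha\longrightarrow K_\alpha ,
\]
which we scale so that it is the unit map over $U_\alpha^\circ$. Corollary \ref{cor-bps} will show that $\iota_\alpha$ is unique.

Regard the homogeneous part of $R_\alpha$ of degree $k$ as a sum of copies of $\LL^k$, and put
\[
A_\alpha=(g_{\alpha,*}I_\alpha\otimes R_\alpha)^{\Aut(\alpha)} .
\]
We have $2\deg\delta_\sigma=\dim\cU-\dim\cU_\alpha$ and $\dim U_\alpha=\dim\cU_\alpha+\dim F$. So $\LL^{-\dim\cU/2}\otimes A_\alpha$ is the term of \eqref{eq-A} indexed by $\alpha$.
\end{para}

\begin{para}[The map]
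The \emph{cohomological Hall induction} for a chamber $\sigma$ is pullback followed by the Gysin map along \eqref{eq-corr}:
\[
\mathrm{ev}_*\mathrm{gr}^*\colon\LL^{\deg\delta_\sigma}\otimes g_{\alpha,*}K_\alpha\longrightarrow K .
\]
Given also a parameter $\ell$, let $\psi_{\sigma,\ell}\colon A_\alpha\to K$ be the restriction to invariants of the map
\[
g_{\alpha,*}I_\alpha\otimes R_\alpha\longrightarrow K,\qquad
u\otimes f\delta_\sigma\longmapsto\mathrm{ev}_*\mathrm{gr}^*\bigl(\ell(f)\cdot\iota_\alpha(u)\bigr).
\]
Up to the twist by $\LL^{-\dim\cU/2}$, these are the components of \eqref{eq-A}.
\end{para}

\subsection{Induction from a maximal torus}

\begin{lemma}\label{lem-stalk}
Let $x\in U$ and $\alpha=\tau_x$. The stalk of $A_\alpha$ at $x$ has cohomology $R_\alpha^W$. For all $\sigma$ and $\ell$, the map $R_\alpha^W\to S^W$ induced by $\psi_{\sigma,\ell}$ is $r\mapsto|{\Aut(\alpha)}|\cdot r$.
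\end{lemma}

\begin{proof}
By \eqref{eq-fibre}, we have $g_\alpha^{-1}(x)=W\backslash\Aut(\alpha)\subset U_\alpha^\circ$. An element of the stalk of $g_{\alpha,*}I_\alpha\otimes R_\alpha$ is thus a family $(r_{[\lambda]})$ of elements of $R_\alpha$ indexed by these cosets. It is $\Aut(\alpha)$-invariant exactly when $\lambda\cdot r_{[\lambda]}$ is independent of $\lambda\in\Aut(\alpha)$. Taking this common value $r$ identifies the invariants with $R_\alpha^W$.

Near $[\lambda]$, the correspondence \eqref{eq-corr} is
\[
V^T/Z\longleftarrow V^{\ge0}/P\longrightarrow V/G ,
\]
where signs of weights refer to the chamber $\lambda\sigma$, $Z=\mathrm{Z}_G(T)$, and $P$ is the product of $Z$ with the positive root subgroups. On the stalk $\HH^*(\B Z)=S$, the map $\iota_\alpha$ is the unit and $\ell(f)$ is $\lambda\cdot f$, whatever the parameter.

To compute the Gysin map, factor $G\times^PV^{\ge0}\to V$ through $G/P\times V$. The embedding multiplies by the Euler class $e(V^{<0})$. The $T$-fixed points of $G/P$ are indexed by $W$, and the tangent space at the base point is $\mathfrak{g}^{<0}$. By the localization formula, $r_{[\lambda]}=f\delta_\sigma$ is sent to
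\[
\sum_{w\in W}w\cdot\Bigl((\lambda\cdot f)\,\frac{e(V^{<0})}{e(\mathfrak{g}^{<0})}\Bigr)
=\sum_{w\in W}w\lambda\cdot r_{[\lambda]} .
\]
Summing over the cosets gives $\sum_{\lambda\in\Aut(\alpha)}\lambda\cdot r_{[\lambda]}=|{\Aut(\alpha)}|\cdot r$.
\end{proof}

\section{Cohomological integrality for smooth stacks}

\subsection{Divisibility}

\begin{proposition}\label{prop-div}
Let $x\in U$ have rank $n$, and let $B$ be an analytic open neighbourhood of $x$. Suppose that $c\in\HH^*(B,K)$ restricts to zero on the open set of points of $B$ of rank less than $n$. Then its germ $c_x\in S^W$ lies in $R_{\tau_x}^W$.
\end{proposition}

\begin{proof}
We may assume that $\cU=V/G$, $x=0$ and $c\in\HH_G^*(\Omega)$, where $\Omega\subset V$ is the preimage of $B$. We must show that $c_x/\delta_\sigma$ is a polynomial. As $S$ is factorial, it suffices to show that $\chi^k$ divides $c_x$ whenever $\chi$ is a primitive character of $T$ along whose hyperplane $\delta_\sigma$ vanishes to order $k>0$.

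Write $T=H\times\Gm$, with $\chi$ the second projection, and put $L=\mathrm{Z}_G(H)^\circ$. Decompose according to the sign of the $\Gm$-weights:
\[
V^H=V^T\oplus V_+\oplus V_-,\qquad
\operatorname{Lie}L=\operatorname{Lie}T\oplus\mathfrak{l}_+\oplus\mathfrak{l}_- .
\]
By symmetry, $k=\dim V_\pm-\dim\mathfrak{l}_\pm$ for both signs. The subspace $V^T\oplus V_\pm$ is stable under a parabolic subgroup of $L$ of codimension $\dim\mathfrak{l}_\mp$. Hence
\[
N=L\cdot(V^T\oplus V_+)\ \cup\ L\cdot(V^T\oplus V_-)
\]
is closed and of codimension at least $k$ in $V^H$.

We claim that every $v\in V^H$ lying over a point of rank $n$ belongs to $N$. By the Hilbert--Mumford criterion \cite[Theorem 1.4]{Ke}, there is a cocharacter $\mu$ of $L$ such that $v_0=\lim_{t\to0}\mu(t)v$ has closed $L$-orbit. Its $G$-orbit is closed by (L3), so its stabilizer in $G$ has rank $n$. Choose a maximal torus of this stabilizer containing $H$ and the image of $\mu$. It is a maximal torus of $L$, and after moving $v$ by $L$ we may assume that it is $T$. Then $v_0\in V^T$, while $v-v_0$ has positive $\mu$-weights and so lies in $V_+$ or in $V_-$. This proves the claim.

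Thus the image of $c$ in $\HH_T^*(\Omega^H)$ vanishes on $\Omega^H\setminus N$, and lifts to
\[
\HH_T^*(\Omega^H,\Omega^H\setminus N)=\HH^*(\B H)\otimes\HH^*_{\Gm}(\Omega^H,\Omega^H\setminus N).
\]
The last factor is zero in degrees less than $2k$, since $\Omega^H$ is a manifold and $N$ has complex codimension at least $k$. Restricting to the origin gives $c_x\in\HH^*(\B H)\otimes\chi^k\Q[\chi]=\chi^kS$.
\end{proof}

\subsection{Proof of the main theorem}

We allow sums of several maps $\psi_{\sigma,\ell}$, which costs nothing and will be useful in \S\ref{sec-minus-one}.

\begin{theorem}\label{thm-smooth}
For each relevant face $\alpha$, let $\Psi_\alpha\colon A_\alpha\to K$ be a non-empty finite sum of maps of the form $\psi_{\sigma,\ell}$. Then $\Psi=\sum_\alpha\Psi_\alpha\colon A=\bigoplus_\alpha A_\alpha\to K$ is an isomorphism.
\end{theorem}

\begin{proof}
This can be checked on the underlying constructible complexes. Both $A$ and $K$ are pure, so they are direct sums of shifted simple perverse sheaves.

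We first show that each $\pH^i(\Psi)$ is injective. Finite direct images commute with intermediate extension, so every simple summand of $A_\alpha$ has support exactly $Z_\alpha=g_\alpha(U_\alpha)$. A general point $x\in Z_\alpha$ satisfies $\tau_x\cong\alpha$ by \S\ref{para-relevant}, so the supports $Z_\alpha$ are pairwise distinct. A simple subobject $M$ of the kernel of $\pH^i(\Psi)$ therefore gives a summand $M[-i]$ of a single $A_\alpha$, on which $\Psi$ factors through ${}^{\mathrm{p}}\tau_{<i}K$. At a general point of $Z_\alpha$, the stalk of $M[-i]$ is non-zero in degree $i-\dim Z_\alpha$, whereas that of ${}^{\mathrm{p}}\tau_{<i}K$ vanishes in this degree. This is impossible, because $\Psi_\alpha$ is injective on the stalk at such a point by Lemma \ref{lem-stalk}.

Choosing complements to the images of the maps $\pH^i(\Psi)$, we obtain a summand $C$ of $K$ such that $A\oplus C\to K$ is an isomorphism. Suppose that $C\ne0$. Among the points $x$ with $C_x\neq0$, choose one of least rank $n$. A non-zero germ $c_x\in\HH^*(C_x)$ is represented by a class $c\in\HH^*(B,C)\subset\HH^*(B,K)$ on some neighbourhood $B$. This class vanishes on the locus of rank less than $n$, since $C$ does. By Proposition \ref{prop-div} and Lemma \ref{lem-stalk}, $c_x$ lies in the image of $\HH^*(A_x)$. This contradicts $K_x=A_x\oplus C_x$.
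\end{proof}

\subsection{BPS sheaves}

\begin{corollary}\label{cor-bps}
Let $\alpha$ be a non-degenerate face of dimension $n$. Then $p_{\alpha,*}\IC_{\cU_\alpha}$ lies in perverse degrees $\ge n$, and
\[
\pH^0(\LL^{-n/2}\otimes p_{\alpha,*}\IC_{\cU_\alpha})\cong\IC^\circ_{U_\alpha}.
\]
If $\alpha$ is relevant, $\iota_\alpha$ is the inclusion of the lowest perverse truncation of $K_\alpha$.
\end{corollary}

\begin{proof}
Since $\iota_\alpha$ is a split injection, it suffices to compute these perverse cohomology sheaves \'etale locally on $U_\alpha$. By (L1) and (L2), we may thus replace $\cU_\alpha$ by $V^\lambda/L_\lambda$, to which Theorem \ref{thm-smooth} applies by \S\ref{para-example}. Every stabilizer of this stack contains the central torus $\lambda(T_F)$. So its relevant faces have dimension at least $n$, with equality only for the face given by that torus. That face has no non-trivial automorphisms, its stack is $V^\lambda/L_\lambda$ itself, and it is relevant exactly when $\alpha$ is. Finally, a face of dimension $m$ contributes to \eqref{eq-A} only in perverse degrees $m+2j$, through $\HH^{2j}$ of its classifying stack.
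\end{proof}

This completes the proof of Theorem \ref{thm-A}. It also shows that our map is the one defined in \cite[\S9.1]{BDIKP} by perverse truncation.

\section{Cohomological integrality for shifted symplectic stacks}\label{sec-symp}

Let $\cX$ be a $(-1)$-shifted symplectic stack satisfying (i)--(iv), with an orientation $o$, that is, a $\mathbb{Z}/2$-graded line bundle $\mathcal{L}$ and an isomorphism $\mathcal{L}^{\otimes2}\cong\det\LL_\cX$. Since $\mathfrak{g}$ is self-dual, the tangent complex at a closed point has class $[V]-[V^\vee]$. So (iii) says that this class vanishes on $G^\circ$, and all the ranks $m_\chi$ of $\cX$ are zero.

\subsection{Orientations}

\begin{para}[Localized orientations]\label{para-ori}
We recall some constructions from \cite{KPS}. Put $D=(-)^\vee[1]$. For a perfect complex $P$, there is an isomorphism of graded line bundles $\theta_P\colon\det P\to\det DP$ with the following properties \cite[Corollary 2.5, (2.15), (2.16), (2.18)]{KPS}.
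\begin{enumerate}[(a)]
\item For a fibre sequence $P'\to P\to P''$, the map $\theta_P$ is $\theta_{P'}\otimes\theta_{P''}$ followed by the graded swap of the factors.
\item $\theta_{DP}\circ\theta_P$ is $(-1)^{\rk P}$ times the determinant of the biduality map $P\cong DDP$.
\end{enumerate}

Fix a non-degenerate face $\alpha$, and let $E_\chi$ be the weight pieces of $\LL_\cX$ on $\cX_\alpha$. The symplectic form gives $DE_\chi\cong E_{-\chi}$, and hence, using $\theta$, isomorphisms $\phi_\chi\colon\det E_\chi\to\det E_{-\chi}$ of even line bundles. The stack $\cX_\alpha$ is $(-1)$-shifted symplectic. For each chamber $\sigma$, the maps $\phi_\chi$ make
\[
\mathcal{L}|_{\cX_\alpha}\otimes\bigotimes_{\chi|_\sigma>0}(\det E_\chi)^{-1}
\]
into an orientation $\sigma^\star o$ of $\cX_\alpha$.

Suppose that $\cX=\Crit(f)$ for a function $f$ on a quasi-smooth stack $\cY$. It has a \emph{standard orientation}, with line bundle $\det\LL_\cY|_\cX$. If $P_\chi$ are the weight pieces of $\LL_\cY$ on $\cX_\alpha$, there are fibre sequences
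\begin{equation}\label{eq-seq}
P_\chi\longrightarrow E_\chi\longrightarrow DP_{-\chi}.
\end{equation}
They give isomorphisms $b_\chi\colon\det E_\chi\to\det P_\chi\otimes\det P_{-\chi}$. When $o$ is standard, these induce an isomorphism $c_\sigma$ from $\sigma^\star o$ to the standard orientation of $\cX_\alpha$, viewed as a component of the critical locus of $f$ on the graded points of $\cY$.
\end{para}

\begin{para}[Donaldson--Thomas sheaves]
We use the following results.
\begin{enumerate}[(D1)]
\item \cite[Proposition 3.13]{KPS}, with \cite[Proposition 4.13]{AHR}: at every closed point $x$, there is a symplectic chart $\Crit(f)\to\cX$, where $f$ is a function on $\cU=Y/G$ and $Y$ is smooth and affine, with a fixed point over $x$. We shrink $Y$ and normalize $f$ so that $0$ is its only critical value.
\item \cite[\S4]{BBBJ}, \cite[Lemma 7.21]{KPS}: there is a monodromic mixed Hodge module $\varphi_\cX=\varphi_{\cX,o}$, compatible with \'etale pullback. For the standard orientation on a chart, it is $\varphi_f(\IC_\cU)$.
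\item \cite[Corollary A.2]{Ki2}: the perverse exact functor $\varphi_f$ commutes with direct images along good moduli space morphisms, as it does along finite ones. We write $f$ also for the induced functions.
\item \cite[Corollary 7.19, Proposition 7.22]{KPS}: the correspondence \eqref{eq-corr} gives a Hall induction $g_{\alpha,*}p_{\alpha,*}\varphi_{\cX_\alpha,\sigma^\star o}\to p_*\varphi_\cX$, compatible with \'etale base change on $X$. For the standard orientation on a chart, $c_\sigma$ identifies it with $\varphi_f$ applied to the Hall induction of $\cU$, for any chamber of $\cU$ meeting the interior of $\sigma$.
\end{enumerate}
As in the formulation of the theorem in \cite{BDIKP}, the constructions of \cite{KPS} are read in monodromic mixed Hodge complexes. Invertibility can be checked on the underlying constructible complexes.
\end{para}

\begin{lemma}\label{lem-chart}
On a chart, any line bundle is pulled back from $\B G$ over a neighbourhood of $x$ in the good moduli space. The chart in \textup{(D1)} can be chosen so that $\cU$ satisfies \textup{(i)--(iv)} and $o$ is standard.
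\end{lemma}

\begin{proof}
Twist the line bundle by a character so that $G$ acts trivially on its fibre at $x$. By reductivity, a generator of the fibre lifts to an invariant section. Its zero locus is closed and invariant and misses $x$, so its image in the good moduli space is closed and misses $x$.

The line bundles of $o$ and of the standard orientation therefore differ near $x$ by a character $\rho$ with $\rho^2=1$, and possibly in parity. Replacing $(Y,f)$ by $(Y\times\mathbb{C}_\rho,f+z^2)$ preserves the critical locus and removes $\rho$. Doing the same with the trivial character corrects the parity if necessary. The two orientations now differ by an invariant unit, which has a square root \'etale locally on $Y\GIT G$.

Finally, $\mathrm{T}_xY$ is the sum of $V$ and a representation on which the Hessian of $f$ is non-degenerate. It is thus self-dual under $G^\circ$, and \S\ref{para-example} applies after shrinking $Y$.
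\end{proof}

\begin{para}[Change of chamber]
Let $a_{\sigma,\sigma'}$ be the isomorphism between the line bundles of $\sigma^\star o$ and $\sigma'^\star o$ induced by the $\phi_\chi$ with $\chi$ positive on $\sigma$ and negative on $\sigma'$. This definition and the following computation come from \cite[\S6.1]{BDIKP}.
\end{para}

\begin{lemma}\label{lem-sign}
Let $\cX=\Crit(f)$ be as in \textup{\S\ref{para-ori}}, with the standard orientation, and suppose that $\rk P_\chi=\rk P_{-\chi}$ for all $\chi$. Then $c_{\sigma'}\circ a_{\sigma,\sigma'}=(-1)^{d(\sigma,\sigma')}c_\sigma$, where $d$ is computed on $\cY$.
\end{lemma}

\begin{proof}
Applying $D$ to \eqref{eq-seq} gives $DDP_{-\chi}\to DE_\chi\to DP_\chi$. Biduality and the symplectic form identify this with the sequence \eqref{eq-seq} for $-\chi$. By (a) and (b), $b_{-\chi}\phi_\chi b_\chi^{-1}$ is therefore $(-1)^{\rk P_\chi}$ times the graded swap. Now multiply over the $\chi$ that are positive on $\sigma$ and negative on $\sigma'$.
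\end{proof}

\begin{para}[The action of $\Aut(\alpha)$]
By Lemmas \ref{lem-chart} and \ref{lem-sign}, the $a_{\sigma,\sigma'}$ are isomorphisms of orientations and satisfy $a_{\sigma',\sigma''}a_{\sigma,\sigma'}=a_{\sigma,\sigma''}$, since both assertions are local. They identify the modules $\varphi_{\cX_\alpha,\sigma^\star o}$ with a single module $\varphi_{\cX_\alpha}$, which is thus $\Aut(\alpha)$-equivariant. We put
\[
\BPS^\alpha_X=\pH^0(\LL^{-\dim F/2}\otimes p_{\alpha,*}\varphi_{\cX_\alpha}).
\]
\end{para}

\subsection{The \texorpdfstring{$(-1)$}{(-1)}-shifted symplectic case}\label{sec-minus-one}

\begin{para}[The map]
Fix $x\in X$ and a chart $\Crit(f)\subset\cU$ as in Lemma \ref{lem-chart}. For $\lambda\in\Hom(\alpha,\tau_x)$, let $\beta$ be the face of $\cU$ containing $(x,\lambda)$. By Lemma \ref{lem-sign} and \S\ref{para-delta}, the map $u\mapsto c_\sigma(u)\otimes\delta_\sigma$ is independent of $\sigma$, where chambers and $\delta_\sigma$ are taken on $\cU$. Near $[\lambda]$, it identifies $p_{\alpha,*}\varphi_{\cX_\alpha}$ with $\varphi_f(p_{\beta,*}\IC_{\cU_\beta})\otimes\sgn_\beta$, equivariantly for $\Aut(\beta)$.

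Corollary \ref{cor-bps} now shows that $p_{\alpha,*}\varphi_{\cX_\alpha}$ lies in perverse degrees $\ge\dim F$, and that
\begin{equation}\label{eq-bps-local}
\BPS_X^\alpha\cong\varphi_f(\IC^\circ_{U_\beta})\otimes\sgn_\beta\qquad\text{near }[\lambda].
\end{equation}
So there is a canonical map $\LL^{\dim F/2}\otimes\BPS^\alpha_X\to p_{\alpha,*}\varphi_{\cX_\alpha}$. Multiplying by the parameter and applying (D4) defines \eqref{eq-B}. If $\alpha$ is not special, then $\cX_\alpha\cong\cX_{\alpha'}$ as oriented stacks for a face $\alpha'$ of larger dimension, and the bound for $\alpha'$ gives $\BPS^\alpha_X=0$. We may therefore let the sum in \eqref{eq-B} run over all non-degenerate faces.
\end{para}

\begin{para}[Proof that \eqref{eq-B} is an isomorphism]
We check this on the stalk at $x$. By \eqref{eq-fibre}, the stalk of the source has one term for each pair consisting of a face $\alpha$ and an $\Aut(\alpha)$-orbit of points $[\lambda]$. This term is the space of invariants of the stalk at $[\lambda]$ under the subgroup of $\Aut(\alpha)$ fixing $[\lambda]$.

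Such pairs correspond to $W$-orbits of subspaces $\lambda(F)\subset F_x$. By (L2), non-conjugate homomorphisms $\lambda$ give different faces of $\cU=Y/G$. So these orbits also correspond to the non-degenerate faces $\beta$ of $\cU$ with $g_\beta^{-1}(x)\neq\varnothing$. For the same reason, $g_\beta^{-1}(x)$ is a single point, and $\Aut(\beta)$ is the subgroup fixing $[\lambda]$. By \eqref{eq-bps-local}, the two sides of \eqref{eq-B} thus have the same stalks at $x$ as $\varphi_f$ applied to the two sides of \eqref{eq-A} for $\cU$.

It remains to compare the maps. An element $u$ of the term indexed by $\beta$ represents the invariant $\sum_a a\cdot u$, with $a$ running over $\Aut(\alpha)/\Aut(\beta)$. Inducing $a\cdot u$ with the data $(\sigma,\ell)$ is the same as inducing $u$ with the data transported by $a^{-1}$. By Lemma \ref{lem-chart}, near $[\lambda]$ each transported parameter comes from characters of $L_\lambda$, and so from a parameter on $\cU_\beta$. By (D4), the map on this term is therefore, up to the twist by $\LL^{-\dim\cU/2}$, the stalk of $\varphi_f$ applied to a non-empty sum of maps $\psi_{\sigma',\ell'}$. Choose arbitrary data for those relevant faces of $\cU$ that do not contribute to this stalk. Theorem \ref{thm-smooth} then shows that \eqref{eq-B} is an isomorphism at $x$. \qed
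\end{para}

\subsection{The \texorpdfstring{$0$}{0}-shifted symplectic case}\label{sec-zero}

\begin{para}[The shifted cotangent stack]
Let $\cY$ be as in Theorem \ref{thm-B}, and let $\pi\colon\cX=\mathrm{T}^*[-1]\cY=\Crit(0)\to\cY$ be the projection. Give $\cX$ the standard orientation. The morphism $\pi$ is affine, and scaling contracts $\cX$ to the zero section. Hence the two stacks have the same faces and the same special faces, with $\cX_\alpha=\mathrm{T}^*[-1]\cY_\alpha$, and $\cX$ inherits (i), (ii) and (iv). It satisfies (iii) because its tangent complex at any closed point has class $[\mathbb{T}_\cY]-[\LL_\cY]=0$.

Let $\bar\pi_\alpha\colon X_\alpha\to Y_\alpha$ be the induced map. For special $\alpha$, let $\BPS_{X_\alpha}$ denote $\BPS^\alpha_X$ with the action of $\Aut(\alpha)$ coming from the standard orientation of $\mathrm{T}^*[-1]\cY_\alpha$, and put
\[
\BPS_{Y_\alpha}=\LL^{\dim F/2}\otimes\bar\pi_{\alpha,*}\BPS_{X_\alpha}.
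\]
This is the normalization of \cite[\S7.2]{BDIKP}. It is shown there that this complex is a pure Hodge module; that separate result is neither used nor reproved here.
\end{para}

\begin{para}[Proof that \eqref{eq-C} is an isomorphism]
Since $\mathbb{T}_\cY\cong\LL_\cY$, Lemma \ref{lem-sign} applies and gives an equivariant isomorphism $\BPS_X^\alpha\cong\BPS_{X_\alpha}\otimes\sgn_\alpha$, with $\sgn_\alpha$ computed on $\cY$. The dimensional reduction theorem \cite[Theorem 4.14]{Ki1}, lifted to Hodge complexes in \cite[Proposition 5.3]{KK}, states that
\[
\pi_*\varphi_\cX\cong\LL^{\vdim\cY/2}\otimes\mathbb{D}\Q_\cY ,
\]
and Hall induction for $\cY$ is defined from that for $\cX$ through this isomorphism. Thus \eqref{eq-C} is the direct image of \eqref{eq-B} along $X\to Y$. \qed
\end{para}

\end{document}
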